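# A short proof of the invariance principle for random walks conditioned to stay positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{S_n\}$ be a random walk attracted to a stable law that charges both half-lines. Caravenna and Chaumont proved that the rescaled walk, conditioned to stay positive, converges in law to the stable process conditioned to stay positive, for every convergent sequence of rescaled starting points. We deduce their theorem from the unconditioned invariance principle and two elementary lemmas on a walk observed up to a geometric time. The proof needs no limit theorem for the meander or for the ladder variables, and no path decomposition of the conditioned walk.

**Résumé.** Nous donnons une preuve courte du principe d'invariance de Caravenna et Chaumont pour les marches aléatoires conditionnées à rester positives, valable pour toute suite convergente de points de départ renormalisés. Elle repose sur le principe d'invariance sans conditionnement et sur deux lemmes élémentaires concernant une marche observée jusqu'à un temps géométrique.

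## 1. Introduction and main result

By a theorem of Skorohod [19], a random walk whose rescaled position converges to a stable law also converges as a process. Caravenna and Chaumont [7] showed that this remains true when the walk and its limit are both conditioned to stay positive forever. The difficulty is that the conditioning event has probability zero. If the rescaled starting point tends to the origin, even positivity on a bounded interval of rescaled time has vanishing probability.

The aim of this note is to give a short proof of their result, under the same assumptions. We first recall how the two conditioned processes are defined.

### 1.1. Random walk conditioned to stay positive

Let $S=\{S_n\}_{n\ge0}$ be a real random walk, started at $y$ under $\mathbb P_y$, and write $\mathbb P:=\mathbb P_0$. We suppose that it *oscillates*: $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$ a.s. Under $\mathbb P$, its strict descending ladder epochs and heights are

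$$\overline T_0:=0,\qquad \overline T_{k+1}:=\min\{n>\overline T_k:\ S_n<S_{\overline T_k}\},\qquad \overline H_k:=-S_{\overline T_k}.$$

The heights form a renewal process, with finite renewal function

$$V(y):=\sum_{k\ge0}\mathbb P(\overline H_k\le y),\qquad y\ge0.$$

Put $\mathcal C_n:=\{S_0\ge0,\dots,S_n\ge0\}$. The walk started at $y\ge0$ and *conditioned to stay positive* has the probability law $\mathbb P_y^+$ given by

$$\mathbb P_y^+(B):=\frac1{V(y)}\,\mathbb E_y\big(V(S_n);\,B\cap\mathcal C_n\big),\qquad B\in\sigma(S_0,\dots,S_n),\tag{1.1}$$

see [3] or Remark 3.4 below. Here $\mathbb E(Z;A)$ stands for $\mathbb E(Z\mathbf 1_A)$.

### 1.2. Lévy process conditioned to stay positive

Let $\Omega:=D([0,\infty),\mathbb R)$ carry the Skorohod topology, let $X$ be the coordinate process, and set $\underline X_t:=\inf_{s\le t}X_s$. Under $\mathbf P$, $X$ is a strictly stable process with index $\alpha\in(0,2]$ and positivity parameter $\rho:=\mathbf P(X_1\ge0)\in(0,1)$. We write $\mathbf P_x$ for the law of $x+X$, and $\overline\rho:=1-\rho$.

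For $x>0$, the process conditioned to stay positive has the probability law

$$\mathbf P_x^+(A):=\mathbf E_x\big((X_t/x)^{\alpha\overline\rho};\,A\cap\{\underline X_t\ge0\}\big),\qquad A\in\sigma(X_s,\,s\le t).\tag{1.2}$$

The law $\mathbf P_0^+$ is defined as the weak limit (see [8, 9])

$$\mathbf P_x^+\Longrightarrow\mathbf P_0^+,\qquad x\downarrow0.\tag{1.3}$$

### 1.3. The invariance principle

We assume that, for some positive sequence $(a_n)$,

$$S_n/a_n\ \text{ under }\mathbb P\ \Longrightarrow\ X_1\ \text{ under }\mathbf P.\tag{1.4}$$

Then $\mathbb P(S_n\ge0)\to\rho\in(0,1)$, so the walk does oscillate. Let $\mathbf P_x^N$ and $\mathbf P_x^{+,N}$ be the laws of $\{S_{\lfloor Nt\rfloor}/a_N\}_{t\ge0}$ under $\mathbb P_{a_Nx}$ and $\mathbb P^+_{a_Nx}$ respectively. The following is Theorem 1.1 of [7].

**Theorem 1.1.** *Suppose that (1.4) holds with $\rho\in(0,1)$. If $x_N\ge0$ and $x_N\to x\in[0,\infty)$, then on $\Omega$*

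$$\mathbf P^{+,N}_{x_N}\Longrightarrow\mathbf P_x^+,\qquad N\to\infty.$$

The proof compares $\mathbb P_y^+$ with the walk conditioned to stay nonnegative up to an independent geometric time. We show that the first law dominates the second, up to an explicit factor close to one. When $x>0$, the second law is a conditioning on an event whose probability has a positive limit, so its convergence is immediate. When $x=0$, we realize it as the *unconditioned* walk seen from a time at which it lies within $y$ of its minimum. After rescaling, all such times converge to the time at which the stable process attains its minimum.

### 1.4. A look at the literature

The Gaussian case of Theorem 1.1 is due to Bryn-Jones and Doney [6], who use a local limit theorem. The general proof in [7] has four ingredients:

- the invariance principle for the meander [5, 11, 14];
- the absolute continuity relation between $\mathbf P_0^+$ and the stable meander;
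- the asymptotics of $V$ and $\mathbb P(\mathcal C_N)$, obtained from limit theorems for the ladder variables;
- a decomposition of $\mathbb P_y^+$ at its overall minimum, with estimates on the duration and height of the initial piece.

None of these is used here. Besides the definitions above and the basic theory of weak convergence and Lévy processes, we quote only Skorohod's theorem and the classical lower tail of the stable supremum. Both concern unconditioned processes, and both are stated in Section 2. We do not discuss the further result of [7] on walks conditioned to die at zero.

Chaumont and Doney [10] treat triangular arrays started at the origin, through the Tanaka–Doney path construction and the convergence of local times at the supremum. Ivanovs [15] considers sequences of Lévy processes. In that setting, Ivanovs and Thøstesen [16, Section 4] give the shortest earlier argument that we know, and the one closest to ours. They let post-infimum processes converge on a finite horizon, and remove the horizon by means of Bertoin's pathwise representation [1]. Their argument concerns processes started at the origin, and the identification of the limit as an $h$-transform is a separate step. We take the two limits in the same order, but the representation and the identification are replaced by one inequality, (3.3), which holds for every starting point.

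Our tools also have precedents. Conditioning up to an independent exponential time is the method of [8, 9]. Lemma 3.1 is a discrete version of an estimate of Kwaśnicki, Małecki and Ryznar [17, proof of Theorem 3.1], who follow [2, Lemma VI.21]. Lemma 3.3 adapts Bolthausen's idea [5] of finding the conditioned path inside the free one. We have not seen elsewhere the use of (3.3) for this purpose, nor the restarting rule that handles all sequences $x_N\to0$ at once.

### 1.5. Outline of the paper

- Section 2 lists the standard facts that we need.
- Section 3 contains the two lemmas on random walks.
- Section 4 proves Theorem 1.1.
- Appendix A supplies, for completeness, the proofs of two known facts about the time of the minimum.

## 2. Some preliminary facts

Call $F:\Omega\to[0,1]$ a *test functional* if it is continuous and depends only on the path on $[0,t]$, for some integer $t\ge1$. Test functionals determine weak convergence. Indeed, multiplication by the function $s\mapsto1\wedge(t-s)^+$ is a continuous map on $\Omega$, and it moves each path by at most $e^{1-t}$ in the metric of [12, Section 3.5]. Hence every $[0,1]$-valued Lipschitz functional is a uniform limit of test functionals.

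Skorohod's theorem [19] states that, under (1.4),

$$\mathbf P^N_{x_N}\Longrightarrow\mathbf P_x\qquad\text{whenever }x_N\to x.\tag{2.1}$$

The exponent in (1.2) enters through the following estimate, see [4] or [2, Proposition VIII.2]: for some $c\in(0,\infty)$,

$$\mathbf P(\underline X_1\ge-z)\sim c\,z^{\alpha\overline\rho},\qquad z\downarrow0.\tag{2.2}$$

Throughout, $\mathbf e$ is an exponential time of rate $\lambda>0$, independent of all the processes considered. Set $h_\lambda(x):=\mathbf P_x(\underline X_{\mathbf e}\ge0)$. The left side of (2.2) is at most $Cz^{\alpha\overline\rho}$ for all $z>0$. Therefore scaling and dominated convergence give, for each $x>0$,

$$0<h_\lambda(x)=\int_0^\infty e^{-s}\,\mathbf P\big(\underline X_1\ge-x(\lambda/s)^{1/\alpha}\big)\,\mathrm ds\ \sim\ c\,\Gamma(\rho)\,\lambda^{\overline\rho}x^{\alpha\overline\rho},\qquad\lambda\downarrow0.\tag{2.3}$$

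Finally, call $s\in[0,u]$ a *minimum time* of a path $\omega$ on $[0,u]$ if $\omega(s)\wedge\omega(s-)=\inf_{[0,u]}\omega$, where $\omega(0-):=\omega(0)$. Write $\theta_s\omega:=\omega(s+\cdot)-\omega(s)$, and likewise for discrete paths. The next two lemmas are proved in Appendix A.

**Lemma 2.1.** *Fix $u>0$. Then $\mathbf P$-a.s. $X$ has exactly one minimum time on $[0,u]$. This time lies in $(0,u)$ and is a continuity point of $X$. Moreover, the law of $\underline X_u$ has no atom.*

**Lemma 2.2.** *Let $\omega_N\to\omega$ in $\Omega$, and let $\omega$ be continuous at $u>0$.*

*(i) We have $\inf_{[0,u]}\omega_N\to\inf_{[0,u]}\omega$.*

*(ii) Suppose that $\omega$ has a unique minimum time $\gamma$ on $[0,u]$ and is continuous at $\gamma$. If $\gamma_N\in[0,u]$ and $\omega_N(\gamma_N)-\inf_{[0,u]}\omega_N\to0$, then $\gamma_N\to\gamma$ and $\theta_{\gamma_N}\omega_N\to\theta_\gamma\omega$ in $\Omega$.*

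## 3. Conditioning up to a geometric time

In this section $S$ is any oscillating walk. Fix $q\in(0,1)$, let $G$ be independent of $S$ with $\mathbb P(G\ge n)=q^n$ for $n\ge0$, and set

$$h(y):=\mathbb P_y(\mathcal C_G)\ge1-q>0,\qquad y\ge0.$$

The strong Markov property and the lack of memory of $G$ give the following *restart property*. If $\sigma$ is a finite stopping time of $S$, then, given $\{\sigma\le G\}$ and the path up to $\sigma$, the pair $(\theta_\sigma S,\,G-\sigma)$ is distributed as $(S,G)$ under $\mathbb P$.

### 3.1. Comparison with $\mathbb P_y^+$

**Lemma 3.1.** *For every $y\ge0$,*

$$(1-h(y))\,V(y)\ \le\ \frac{h(y)}{h(0)}\ \le\ V(y).\tag{3.1}$$

**Proof.** We work under $\mathbb P$. Let $J:=\min\{k:\overline T_k>G\}$, so that $\min_{n\le G}S_n=-\overline H_{J-1}$ and $h(y)=\mathbb P(\overline H_{J-1}\le y)$. Since $h(0)=\mathbb P(G<\overline T_1)$, the restart property at $\overline T_k$ gives

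$$h(y)=\sum_{k\ge0}\mathbb P(\overline H_k\le y,\ \overline T_k\le G<\overline T_{k+1})=h(0)\sum_{k\ge0}\mathbb P(\overline H_k\le y,\ \overline T_k\le G).\tag{3.2}$$

This proves the upper bound. The last sum differs from $V(y)$ by the ladder points of index at least $J$, hence

$$V(y)-\frac{h(y)}{h(0)}=\sum_{i\ge0}\mathbb P(\overline H_{J+i}\le y)\le\sum_{i\ge0}\mathbb P(\overline H_{J-1}\le y,\ \overline H_{J+i}-\overline H_J\le y)=h(y)V(y).$$

The final equality is the strong Markov property at $\overline T_J$, which is a stopping time once $G$ is given. $\square$

**Corollary 3.2.** *For $y\ge0$, $n\ge0$ and every measurable $f=f(S_0,\dots,S_n)\ge0$,*

$$\mathbb E_y^+(f)\ \ge\ (1-h(y))\ \mathbb E_y(f;\,G\ge n\mid\mathcal C_G).\tag{3.3}$$

**Proof.** By the restart property at time $n$,

$$\mathbb E_y(f;\,G\ge n\mid\mathcal C_G)=q^n\,\mathbb E_y\Big(f\,\frac{h(S_n)}{h(y)};\,\mathcal C_n\Big).$$

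By (3.1), $(1-h(y))\,h(z)/h(y)\le V(z)/V(y)$ for all $z\ge0$. Now compare with (1.1). $\square$

### 3.2. A representation by the unconditioned walk

We restart the walk whenever it falls more than $y$ below its latest starting point. The piece in progress at time $G$ then has the conditioned law.

**Lemma 3.3.** *Fix $y\ge0$. Under $\mathbb P$, define*

$$\tau_0:=0,\qquad\tau_{k+1}:=\min\{j>\tau_k:\ S_j<S_{\tau_k}-y\},\qquad g:=\max\{\tau_k:\ \tau_k\le G\}.$$

*Then*

$$S_g\le y+\min_{j\le G}S_j,\tag{3.4}$$

*and, for $n$ and $f$ as in Corollary 3.2,*

$$\mathbb E\big(f(y+\theta_gS);\,G-g\ge n\big)=\mathbb E_y(f;\,G\ge n\mid\mathcal C_G).\tag{3.5}$$

**Proof.** The sequence $S_{\tau_k}$ decreases, and $S_j\ge S_{\tau_k}-y$ for $\tau_k\le j<\tau_{k+1}$. This gives (3.4). By the restart property at $\tau_k$, the left side of (3.5) equals

$$\sum_{k\ge0}\mathbb E\big(f(y+\theta_{\tau_k}S);\ \tau_k+n\le G<\tau_{k+1}\big)=\mathbb E_y(f;\,G\ge n,\ \mathcal C_G)\sum_{k\ge0}\mathbb P(\tau_k\le G).$$

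Taking $f=1$ and $n=0$ shows that the last sum is $1/h(y)$. $\square$

**Remark 3.4.** The fact that (1.1) defines a probability law also follows from (3.2), by the argument of [9, Lemma 1]. Divide the identity $h(y)=1-q+q\,\mathbb E_y(h(S_1);\,S_1\ge0)$ by $h(0)$ and let $q\uparrow1$. By (3.2), $h/h(0)$ increases to $V$. Moreover $h(0)/(1-q)=\sum_nq^n\,\mathbb P(\overline T_1>n)$ tends to $\mathbb E(\overline T_1)$, which is infinite for an oscillating walk [13, Section XII.2]. Hence $V(y)=\mathbb E_y(V(S_1);\,S_1\ge0)$.

## 4. Convergence of $\mathbf P^{+,N}_{x_N}$

We now prove Theorem 1.1. Fix a test functional $F$ depending on the path on $[0,t]$, with $t$ an integer. We apply Section 3 with

$$G=\lfloor N\mathbf e\rfloor,\qquad q=e^{-\lambda/N},\qquad y=a_Nx_N,\qquad n=Nt.$$

In terms of the rescaled walk, $\mathcal C_G$ is the event $\{\underline X_{\mathbf e}\ge0\}$, and $\{G\ge n\}=\{\mathbf e\ge t\}$. With $p_N:=\mathbf P^N_{x_N}(\underline X_{\mathbf e}\ge0)$, inequality (3.3) becomes

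$$\mathbf E^{+,N}_{x_N}(F)\ \ge\ (1-p_N)\ \mathbf E^N_{x_N}(F;\,\mathbf e\ge t\mid\underline X_{\mathbf e}\ge0).\tag{4.1}$$

For fixed $u>0$, the process $X$ is $\mathbf P_x$-a.s. continuous at $u$, and $\underline X_u$ has no atom. By Lemma 2.2(i), the functional $\mathbf 1_{\{\underline X_u\ge0\}}$ is therefore $\mathbf P_x$-a.s. continuous. Applying (2.1) and integrating in $u$ against the law of $\mathbf e$, we get

$$p_N\to h_\lambda(x),\qquad \mathbf E^N_{x_N}(F;\,\mathbf e\ge t,\ \underline X_{\mathbf e}\ge0)\to\mathbf E_x(F;\,\mathbf e\ge t,\ \underline X_{\mathbf e}\ge0).\tag{4.2}$$

### 4.1. The case $x>0$

Here $h_\lambda(x)>0$. By (4.1), (4.2) and the Markov property at time $t$,

$$\liminf_{N\to\infty}\mathbf E^{+,N}_{x_N}(F)\ \ge\ (1-h_\lambda(x))\,e^{-\lambda t}\,\mathbf E_x\Big(F\,\frac{h_\lambda(X_t)}{h_\lambda(x)};\ \underline X_t\ge0\Big).$$

Let $\lambda\downarrow0$. By (2.3), $h_\lambda(x)\to0$ and $h_\lambda(z)/h_\lambda(x)\to(z/x)^{\alpha\overline\rho}$ for every $z>0$. Fatou's lemma and (1.2) then give

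$$\liminf_{N\to\infty}\mathbf E^{+,N}_{x_N}(F)\ge\mathbf E_x^+(F).$$

The same bound holds for the test functional $1-F$, so $\mathbf E^{+,N}_{x_N}(F)\to\mathbf E_x^+(F)$.

### 4.2. The case $x=0$

Now $p_N\to h_\lambda(0)=0$, by (4.2) and Lemma 2.1. By Skorohod's representation theorem, we can take processes $X^N$ with laws $\mathbf P_0^N$ that converge a.s. to a process $X$ with law $\mathbf P$. We take $\mathbf e$ independent of all of them, and write $P$ and $E$ for probability and expectation on this space.

Apply Lemma 3.3 to the walk $\{a_NX^N_{j/N}\}_{j\ge0}$ and put $\gamma_N:=g/N\in[0,\mathbf e]$. By (3.5), inequality (4.1) reads

$$\mathbf E^{+,N}_{x_N}(F)\ \ge\ (1-p_N)\ E\big(F(x_N+\theta_{\gamma_N}X^N);\ \mathbf e-\gamma_N\ge t\big),$$

while (3.4) gives

$$0\le X^N_{\gamma_N}-\inf_{[0,\mathbf e]}X^N\le x_N\to0.$$

Let $\gamma$ be the minimum time of $X$ on $[0,\mathbf e]$. By Lemmas 2.1 and 2.2(ii), almost surely $\gamma_N\to\gamma$ and $x_N+\theta_{\gamma_N}X^N\to\theta_\gamma X$. Fatou's lemma yields

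$$\liminf_{N\to\infty}\mathbf E^{+,N}_{x_N}(F)\ \ge\ L_\lambda:=E\big(F(\theta_\gamma X);\ \mathbf e-\gamma>t\big).$$

Using this bound for $1-F$ as well, we obtain

$$L_\lambda\le\liminf_{N\to\infty}\mathbf E^{+,N}_{x_N}(F)\le\limsup_{N\to\infty}\mathbf E^{+,N}_{x_N}(F)\le L_\lambda+P(\mathbf e-\gamma\le t).\tag{4.3}$$

The variable $\lambda(\mathbf e-\gamma)$ is a.s. positive by Lemma 2.1, and by scaling its law does not depend on $\lambda$. So $P(\mathbf e-\gamma\le t)\to0$ as $\lambda\downarrow0$. It follows from (4.3) that $L:=\lim_{\lambda\downarrow0}L_\lambda$ exists and that

$$\mathbf E^{+,N}_{x_N}(F)\to L\qquad\text{for every nonnegative sequence }x_N\to0.$$

Since $L$ does not depend on the sequence, we may compute it along one that decreases slowly. By Section 4.1, there are $N_1<N_2<\cdots$ such that

$$\big|\mathbf E^{+,N}_{1/k}(F)-\mathbf E^+_{1/k}(F)\big|\le1/k\qquad\text{for }N\ge N_k.$$

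Choose $x_N:=1/k$ for $N_k\le N<N_{k+1}$. Then (1.3) gives $L=\lim_k\mathbf E^+_{1/k}(F)=\mathbf E_0^+(F)$. Theorem 1.1 is proved. $\square$

## Appendix A. The time of the minimum

### A.1. Proof of Lemma 2.1

The argument is classical, see Millar [18] and [16, Section 2]. Minimum times exist by compactness. Since $\mathbf P(X_s<0)=\overline\rho>0$ for every $s>0$, Blumenthal's zero–one law shows that $X$ enters $(-\infty,0)$ immediately. The jumps of $X$ are exhausted by countably many stopping times. So, by the strong Markov property, a.s. $X_s>\underline X_u$ for $s=0$ and for every jump time $s<u$.

The reversed process $\{X_{(u-s)-}-X_u\}_{s\le u}$ is distributed as $\{-X_s\}_{s\le u}$, to which the same reasoning applies because $\rho>0$. Thus a.s. $X_{s-}>\underline X_u$ for $s=u$ and for every jump time $s<u$. As $X_u=X_{u-}$ a.s., every minimum time is a continuity point in $(0,u)$.

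Next, for rationals $0\le r<r'<u$, the difference

$$\inf_{[r',u]}X-\inf_{[0,r]}X$$

is the sum of $X_{r'}-X_r$, which has a density, and of an independent variable. Its law therefore has no atom. In particular, a.s. none of these differences vanishes, which excludes two distinct minimum times. Finally, $\underline X_u$ a.s. equals one of the countably many differences with $r=0$, so its law has no atom either. $\square$

### A.2. Proof of Lemma 2.2

Convergence in $\Omega$ means that there are increasing homeomorphisms $\psi_N$ of $[0,\infty)$ such that $\psi_N\to\mathrm{id}$ and $\omega_N-\omega\circ\psi_N\to0$, both locally uniformly. Hence $\inf_{[0,u]}\omega_N=\inf_{[0,\psi_N(u)]}\omega+o(1)$, and (i) follows from the continuity of $\omega$ at $u$.

Under the assumptions of (ii), we get $\omega(\psi_N(\gamma_N))\to\inf_{[0,u]}\omega$. Every limit point of $\psi_N(\gamma_N)$ is then a minimum time of $\omega$ on $[0,u]$. So $\psi_N(\gamma_N)\to\gamma$, and consequently $\gamma_N\to\gamma$.

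Choose positive $\delta_N\to0$ slowly enough that $\psi_N(\gamma_N+\delta_N)>\gamma$. Define $\widetilde\psi_N(s):=\psi_N(\gamma_N+s)-\gamma$ for $s\ge\delta_N$, and interpolate linearly on $[0,\delta_N]$ with $\widetilde\psi_N(0):=0$. These are increasing homeomorphisms that converge locally uniformly to the identity. Consider

$$\omega_N(\gamma_N+s)-\omega\big(\gamma+\widetilde\psi_N(s)\big).$$

For $s\ge\delta_N$ this equals $(\omega_N-\omega\circ\psi_N)(\gamma_N+s)$. For $s\le\delta_N$ both terms tend uniformly to $\omega(\gamma)$, because $\omega$ is continuous at $\gamma$. The difference thus tends to zero locally uniformly in $s$. Subtracting its value at $s=0$ gives $\theta_{\gamma_N}\omega_N\to\theta_\gamma\omega$. $\square$
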